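\documentclass[british,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
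\newcommand{\bzero}{\mathbf 0}
\newcommand{\bone}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Dilation invariance and dense variables]{Dilation invariance and diagonal systems in dense variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow, Prendiville and Vazquez (2026) showed that a dense set of integers contains a positive proportion of the solutions to a suitable pair of diagonal equations, one of which is linear. We give a short proof, with the same number of variables. After a passage to the limit, the solutions are described by a measure on a compact space, and the homogeneity of the equations lets us finish as in Steinhaus's theorem on difference sets. We need no energy increment, quantitative weak approximation, auxiliary system or Roth-type theorem. The argument also determines exactly which coefficients are admissible.
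\end{abstract}

\maketitle

\section{Introduction}

By the work of Roth \cite{Rot1953} and Varnavides \cite{Var1959}, a dense subset of $[N] = \{1, \ldots, N\}$ contains a positive proportion of the three-term progressions in $[N]$. Roth's method has been adapted to translation-invariant systems of higher degree, for instance by Keil \cite{Kei2014} and Henriot \cite{Hen2017}. Diagonal equations of a single degree $k \ge 2$ lack this invariance, and have been treated in \cite{BP2017, Cha2022, Cho2018} using Green's transference principle \cite{Gre2005}.

Recently, Chow, Prendiville and Vazquez \cite{CPV} used arithmetic regularity to treat a system of mixed degrees, to which neither method obviously applies. Theirs is the only proof of which we are aware. Our purpose is to give a simpler one, by exploiting a symmetry that the system does possess: a dilate of a solution is again a solution.

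\subsection{A pair of equations in dense variables}

For $k = 2, 3, 4, 5, 6$, put $s_0(k) = 7, 11, 17, 25, 35$ respectively. For $k \ge 7$, write $\ell = \lfloor \sqrt{2k+2} \rfloor$ and
\[
s_0(k) =
\begin{cases}
k(k-1) + 2\ell - 1, & \text{if } 2k+2 \le \ell^2 + \ell, \\
k(k-1) + 2\ell + 1, & \text{otherwise.}
\end{cases}
\]
Observe that $s_0(k)$ is odd and exceeds $3k$. Throughout, we fix integers $k \ge 2$ and $s \ge s_0(k)$, as well as vectors $\ba, \bb \in \bZ^s$ whose entries are non-zero and satisfy
\begin{equation}
\label{zerosum}
\sum_{i \le s} a_i = \sum_{i \le s} b_i = 0.
\end{equation}
Put
\[
\fF(\bx) = \sum_{i \le s} a_i x_i^k, \qquad \fL(\bx) = \sum_{i \le s} b_i x_i, \qquad \Phi = (\fF, \fL).
\]
We write $\cV$ for the variety $\Phi = \bzero$, and $\cV'$ for the variety cut out by the $k$ equations $\sum_i a_i x_i^j = 0$ with $1 \le j \le k$. A point is \emph{non-singular} if the Jacobian matrix of the defining equations has full rank there. The following is \cite[Theorem 1.1]{CPV}.

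\begin{thm}[Chow--Prendiville--Vazquez]
\label{MainThm}
Suppose that one of the following holds:
\begin{enumerate}[(A)]
\item $a_i b_j \ne a_j b_i$ for all $i \ne j$;
\item $\ba = \bb$, and $\cV'$ has a non-singular point over every completion of $\bQ$.
\end{enumerate}
Then, for any $\delta > 0$ and any $\cA \subseteq [N]$ of size at least $\delta N$,
\begin{equation}
\label{conclusion}
\# (\cA^s \cap \cV) \gg_{\cV, \delta} N^{s-k-1}.
\end{equation}
\end{thm}

We treat both cases at once. By \eqref{zerosum}, the point $\bone = (1, \ldots, 1)$ lies on $\cV$, and we will see that (A) and (B) each imply the following condition.
\begin{equation}
\label{local}
\text{Over every completion of $\bQ$, the point $\bone$ is a limit of non-singular points of $\cV$.}
\end{equation}

\begin{thm}
\label{GeneralThm}
The conclusion of Theorem \ref{MainThm} holds whenever \eqref{local} does.
\end{thm}

As a by-product, we obtain a complete classification. The sign condition below is the one used by Keil \cite{Kei2014} when $k = 2$ and $\ba = \bb$, and the obstruction behind it is also noted in \cite{CPV}.

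\begin{cor}
\label{classification}
The conclusion of Theorem \ref{MainThm} fails if and only if $\ba$ and $\bb$ are proportional and all but one of the $a_i$ have the same sign.
\end{cor}

\begin{remark}
Since we argue by compactness, we obtain no explicit value for the constant in \eqref{conclusion}. None is stated in \cite{CPV}, but the proof there is finitary and could in principle supply one.
\end{remark}

\subsection{Methods and organisation}

The regularity lemma of \cite{CPV} describes $\cA$ on a progression, up to a uniform error and an error that is small in $\ell^2$. Most of the effort goes into discarding the latter. This involves two applications of the circle method, one to $\cV$ and one to an auxiliary system in $2s-1$ variables. In each, the singular series and singular integral are estimated with sharp dependence on the progression, separately in Cases (A) and (B).

Our main observation is that these estimates can be avoided by averaging over real and $p$-adic dilations. Such an average spreads out each variable evenly, whatever the shape of the solution set. It then suffices to know that the solutions near $\bone$ have positive density, and it does not matter how small that density is.

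In \S \ref{S:Config}, we record the restriction estimate that dictates the value of $s_0(k)$. We derive it from the same published bounds as \cite{CPV}, and in the same way. In \S \ref{S:Limit}, we pass to the limit along an ultrafilter, so that $[N]$ becomes a compact probability space $X$ and the solutions become a measure $\nu$ on $X^s$. Limits of this kind were developed for linear configurations by Szegedy \cite{Sze2018}, who notes that they reduce Roth's theorem to Lebesgue's density theorem. That idea goes back to Furstenberg's use of the Kronecker factor \cite{Fur1977}; see also \cite[\S 1.1]{Tao2012} for equidistribution in the language of ultralimits.

In \S \ref{S:Measure}, we factorise $\nu$ into local densities and a Haar measure. The latter is the `combinatorial factor' identified in \cite{CPV}, and the first half of the proof of Lemma \ref{factorisation} is a qualitative form of \cite[\S 6]{CPV}. We view the local densities as limits of volumes, as in Schmidt \cite{Sch1985}, which makes their behaviour under dilation transparent. In \S \ref{S:Proof}, we average over dilations and conclude by the argument of Steinhaus \cite{Ste1920}. Homogeneity has been used in a different way for colouring problems, notably in \cite{CLP2021}.

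\subsection*{Notation}

Implied constants may depend on $k$, $\ba$, $\bb$, and an arbitrarily small $\eps > 0$. We write $e(x) = e^{2 \pi i x}$ and $\bT = \bR/\bZ$, we write $\| x \|$ for the distance from $x$ to $\bZ$, and $\bE$ denotes an average. The letter $p$ denotes a prime, and $v$ denotes a prime or $\infty$, with $\bQ_\infty = \bR$. We put $\widehat \bZ = \prod_p \bZ_p$. For $r \in \bQ$, the periodic function $z \mapsto e(rz)$ extends continuously from $\bZ$ to $\widehat \bZ$.

Measures on compact Hausdorff spaces, including product measures, are finite Radon measures. Thus, they can be compared by testing against non-negative continuous functions, the continuous functions are dense in $L^1$, and Fubini's theorem holds for bounded Borel functions \cite[Chapter 7]{Fol1999}. Convergence of measures means convergence of the integral of each continuous function.

\section{Configuration control}
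\label{S:Config}

For $\theta = (\alpha, \beta) \in \bR^2$, write
\[
e_\theta(n) = e(\alpha n^k + \beta n), \qquad c_i \theta = (a_i \alpha, b_i \beta),
\]
so that
\begin{equation}
\label{phases}
\prod_{i \le s} e_{c_i \theta}(n_i) = e(\theta \cdot \Phi(\bn)).
\end{equation}
For a function $f: [N] \to \bC$, and a tuple $\bff = (f_1, \ldots, f_s)$ of such functions, put
\[
\tilde f(\theta) = \bE_{n \in [N]} f(n) e_\theta(n), \qquad
\tilde \bff(\theta) = \prod_{i \le s} \tilde f_i(c_i \theta).
\]
For $\bh \in \bZ^2$, orthogonality gives
\begin{equation}
\label{orthogonality}
T_\bh(\bff) := N^{k+1-s} \sum_{\substack{\bn \in [N]^s \\ \Phi(\bn) = \bh}} \prod_{i \le s} f_i(n_i)
= N^{k+1} \int_{\bT^2} \tilde \bff(\theta) e(-\theta \cdot \bh) \dd \theta.
\end{equation}
We abbreviate $T = T_\bzero$ and $T(f) = T(f, \ldots, f)$.

We quote two moment estimates. The first is
\begin{equation}
\label{MeanValue}
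\int_{\bT^2} |\bE_{n \in [N]} e_\theta(n)|^u \dd \theta \ll N^{\eps - k - 1}.
\end{equation}
This holds with $u = 6$ for $k = 2$, by \cite{Rog1986}, and with $u = 10, 16, 24, 34$ for $k = 3, 4, 5, 6$, by the discussion following \cite[(14.26)]{Woo2019}. For $k \ge 7$, it holds with
\[
u = k(k-1) + \ell - 3 + (2k+2)/\ell,
\]
by \cite[Theorem 14.5]{Woo2019} with $r = k + 1 - \ell$. As $2k + 2 \le \ell^2 + 2\ell$, we have $u \le s_0(k) - 1$ in every case. Hence \eqref{MeanValue} holds for the even integer $u = s_0(k) - 1$.

The second estimate states that, for $t > 2k+2$, there exists $\zeta > 0$ such that
\begin{equation}
\label{truncated}
\int_{\{ \theta \in \bT^2 : |\tilde f(\theta)| \ge N^{-\zeta} \}} |\tilde f(\theta)|^t \dd \theta \ll_t N^{-k-1}
\qquad \text{whenever } |f| \le 1.
\end{equation}
This is due to Bourgain \cite[Proposition 3.114]{Bou1993} for $k = 2$, and to Henriot and Hughes \cite[Theorem 1.4]{HH2018} for $k \ge 3$.

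\begin{lem}[Fourier control]
\label{control}
Put $\sigma = 1/(2s)$. If $|f_1|, \ldots, |f_s| \le 1$, then
\begin{equation}
\label{restriction}
N^{k+1} \int_{\bT^2} |\tilde \bff(\theta)|^{1 - \sigma} \dd \theta \ll 1,
\end{equation}
and consequently
\[
T(\bff) \ll \| \tilde \bff \|_\infty^\sigma \le \min_{i \le s} \| \tilde f_i \|_\infty^\sigma.
\]
\end{lem}

\begin{proof}
Let $t = s - 1/2$ and $u = s_0(k) - 1$, so that $t > u \ge 2k+2$. Each map $\theta \mapsto c_i \theta$ preserves measure on $\bT^2$. By H\"older's inequality, it therefore suffices to show that $\int |\tilde f|^t \ll N^{-k-1}$ for $|f| \le 1$. As $u$ is even, the integral $\int |\tilde f|^u$ is a weighted count of solutions, and is at most the integral in \eqref{MeanValue}. The region where $|\tilde f| < N^{-\zeta}$ thus contributes $O(N^{\eps - k - 1 - \zeta(t-u)})$, which is acceptable. The remaining region is covered by \eqref{truncated}.
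\end{proof}

We also quote Weyl's inequality. The form below comes from \cite[Proposition 4.3]{GT2012}, on expanding binomial coefficients into monomials and letting $q$ be a common multiple of the boundedly many possible denominators.

\begin{lem}[Weyl]
\label{Weyl}
For $\eta > 0$, there exist $q, C \in \bN$, depending only on $\eta$ and $k$, such that if $|\bE_{n \in [N]} e(\alpha n^k + \beta n)| \ge \eta$ then
\begin{equation}
\label{major}
\| q \alpha \| \le C N^{-k}, \qquad \| q \beta \| \le C N^{-1}.
\end{equation}
\end{lem}

\section{Passage to the limit}
\label{S:Limit}

Fix an infinite set $\cN \subseteq \bN$ and a non-principal ultrafilter on it. Sequences are indexed by $N \in \cN$, though we often suppress the index. We write $\lim_N$ for the limit along the ultrafilter, which exists for every bounded complex sequence and for every sequence in $[0, \infty]$.

\subsection{Equidistribution}

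For $j \in \{ 1, k \}$, let $\fM_j$ be the set of real sequences $(\alpha_N)$ such that
\[
\lim_N N^j \| q \alpha_N \| < \infty \quad \text{for some } q \in \bN.
\]
This is a subspace of the $\bQ$-vector space $\bR^\cN$, so it has a complementary subspace $\Lambda_j$. Put
\[
\fM = \fM_k \times \fM_1, \qquad \Lambda = \Lambda_k \times \Lambda_1.
\]
Every sequence $\theta$ in $\bR^2$ is uniquely the sum of a `major arc' part in $\fM$ and an `irrational' part in $\Lambda$, and each $c_i$ preserves both subspaces. By Lemma \ref{Weyl},
\begin{equation}
\label{minor}
\lim_N \bE_{n \in [N]} e_{\theta_N}(n) = 0 \qquad (\theta \notin \fM).
\end{equation}

Let $G$ be the compact group of all homomorphisms from $\Lambda$ to the unit circle in $\bC$, written multiplicatively. Define
\[
X = [0,1] \times \widehat \bZ \times G,
\]
and let $m$ be the product of the Lebesgue and Haar probability measures. We map $[N]$ to $X$ by
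\[
\pi_N(n) = \bigl( n/N, \ n, \ \lambda \mapsto e_{\lambda_N}(n) \bigr).
\]
A \emph{basic function} on $X$ is one of the form
\[
\chi(y, z, g) = e(\tau y + rz) g(\lambda) \qquad (\tau \in \bR, \ r \in \bQ, \ \lambda \in \Lambda).
\]
By the Stone--Weierstrass theorem, these span a dense subspace of $C(X)$. Note that
\begin{equation}
\label{basic}
\chi \circ \pi_N = e_{\omega_N + \lambda_N}, \qquad \text{where } \omega = (0, r + \tau/N)_N \in \fM.
\end{equation}

\begin{lem}[Equidistribution]
\label{equi}
If $\phi \in C(X)$, then $\lim_N \bE_{n \in [N]} \phi(\pi_N(n)) = \int \phi \dd m$.
\end{lem}

\begin{proof}
We may assume that $\phi$ is basic. If $\lambda \ne 0$, then the left side vanishes by \eqref{minor} and \eqref{basic}, and the right side vanishes by orthogonality on $G$. If $\lambda = 0$, then we split into residue classes modulo the denominator of $r$, and the claim is the convergence of Riemann sums.
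\end{proof}

\subsection{A correspondence principle}

Lemma \ref{control} gives $T(1) \ll 1$. By the Riesz representation theorem, there is therefore a measure $\nu$ on $X^s$ such that
\[
\int \phi \dd \nu = \lim_N N^{k+1-s} \sum_{\bn \in [N]^s \cap \cV} \phi(\pi_N(n_1), \ldots, \pi_N(n_s))
\qquad (\phi \in C(X^s)).
\]

\begin{lem}[Marginals]
\label{marginals}
If $B \subseteq X$ is Borel and $i \le s$, then $\nu \{ \bx : x_i \in B \} \ll m(B)^\sigma$.
\end{lem}

\begin{proof}
Let $\phi: X \to [0,1]$ be continuous, and put $f = \phi \circ \pi_N$. Since $\| \tilde f \|_\infty \le \bE f$, Lemmas \ref{control} and \ref{equi} give
\[
\int \phi(x_i) \dd \nu(\bx) = \lim_N T(1, \ldots, 1, f, 1, \ldots, 1) \ll \Bigl( \int \phi \dd m \Bigr)^\sigma.
\]
Taking the supremum over $\phi \le 1_B$ proves the claim for open $B$. The general case follows from the outer regularity of $m$.
\end{proof}

The next lemma takes the place of arithmetic regularity.

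\begin{lem}[Correspondence]
\label{correspondence}
For any sequence of sets $\cA_N \subseteq [N]$, there is a Borel function $F: X \to [0,1]$ such that
\[
\int F \dd m = \lim_N \frac{\# \cA_N}{N}, \qquad
\int \prod_{i \le s} F(x_i) \dd \nu(\bx) = \lim_N T(1_{\cA_N}).
\]
\end{lem}

\begin{proof}
By Lemma \ref{equi}, the left side of the identity below defines a positive functional dominated by $m$. The Riesz and Radon--Nikodym theorems thus provide a Borel function $F: X \to [0,1]$ with
\begin{equation}
\label{Fdef}
\lim_N \bE_{n \in [N]} 1_{\cA_N}(n) \psi(\pi_N(n)) = \int F \psi \dd m \qquad (\psi \in C(X)).
\end{equation}
The first assertion is the case $\psi = 1$.

Let $\phi: X \to [0,1]$ be continuous, and put $f_N = 1_{\cA_N} - \phi \circ \pi_N$. Choose $\theta_N$ to maximise $|\tilde f_N|$, and write $\theta = \omega + \lambda$ with $\omega \in \fM$ and $\lambda \in \Lambda$. By the definition of $\fM$,
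\[
\omega_N \equiv (r_N + \tau_N N^{-k}, \ r'_N + \tau'_N N^{-1}) \pmod{\bZ^2},
\]
where $r_N, r'_N$ lie in a fixed finite set of rationals and $\tau_N, \tau'_N$ have finite limits along the ultrafilter. Denote the four limits by $r, r', \tau, \tau'$. The continuous function
\[
\psi(y,z,g) = e(\tau y^k + r z^k + \tau' y + r' z) g(\lambda)
\]
then satisfies $\lim_N \max_{n \in [N]} |e_{\theta_N}(n) - \psi(\pi_N(n))| = 0$. Hence, by \eqref{Fdef} and Lemma \ref{equi},
\[
\lim_N \| \tilde f_N \|_\infty = \Bigl| \int (F - \phi) \psi \dd m \Bigr| \le \| F - \phi \|_{L^1(m)}.
\]

We now replace $1_{\cA_N}$ by $\phi \circ \pi_N$ in one argument of $T$ at a time. Lemma \ref{control} yields
\[
\lim_N T(1_{\cA_N}) = \int \prod_{i \le s} \phi(x_i) \dd \nu(\bx) + O \bigl( \| F - \phi \|_{L^1(m)}^\sigma \bigr).
\]
Let $\phi$ run through a sequence that tends to $F$ in $L^1(m)$ and $m$-almost everywhere. By Lemma \ref{marginals}, the integrand tends $\nu$-almost everywhere to $\prod_i F(x_i)$, and dominated convergence completes the proof.
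\end{proof}

\section{The solution measure}
\label{S:Measure}

In this section, we describe $\nu$ explicitly and read off the properties that we need.

\subsection{Factorisation}

Define
\[
\Delta = \{ (c_1 \lambda, \ldots, c_s \lambda) : \lambda \in \Lambda \}, \qquad
K = \Bigl\{ \bg \in G^s : \prod_{i \le s} g_i(c_i \lambda) = 1 \text{ for all } \lambda \in \Lambda \Bigr\}.
\]
Let $\kappa$ be the Haar probability measure of $K$, regarded as a measure on $G^s$. By \eqref{zerosum}, the group $K$ contains $(g, \ldots, g)$ for every $g \in G$. Since $K$ is the dual group of $\Lambda^s / \Delta$,
\begin{equation}
\label{Korth}
\int \prod_{i \le s} g_i(\lambda_i) \dd \kappa(\bg) = 0 \qquad ((\lambda_1, \ldots, \lambda_s) \in \Lambda^s \setminus \Delta).
\end{equation}

For $Q \in \bN$, consider the set of approximate local solutions
\[
\cR_Q = \{ (\by, \bz) \in [0,1]^s \times \widehat \bZ^s : \Phi(\by) \in [0, 1/Q]^2, \ \Phi(\bz) \equiv \bzero \bmod Q \}.
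\]
Let $\mu_Q$ be the measure $Q^4 1_{\cR_Q} \dd \by \dd \bz$ on $[0,1]^s \times \widehat \bZ^s$. From now on, $Q$ runs through the factorials.

\begin{lem}[Factorisation]
\label{factorisation}
We have $\mu_Q \times \kappa \to \nu$ as $Q \to \infty$.
\end{lem}

\begin{proof}
It suffices to test against $\chi(\bx) = \chi_1(x_1) \cdots \chi_s(x_s)$, where $\chi_i$ is basic with parameters $\tau_i, r_i, \lambda_i$. Indeed, these products span a dense subspace of $C(X^s)$, and the case $\chi = 1$ shows that the total masses are bounded. Put $f_i = \chi_i \circ \pi_N$, so that $\int \chi \dd \nu = \lim_N T(\bff)$.

First suppose that $(\lambda_1, \ldots, \lambda_s) \notin \Delta$. In view of \eqref{Korth}, we must show that $\lim_N T(\bff) = 0$. If not, then Lemma \ref{control} provides a sequence $\theta$ with $\lim_N |\tilde f_i(c_i \theta_N)| > 0$ for every $i$. By \eqref{minor} and \eqref{basic}, each $\lambda_i + c_i \theta$ lies in $\fM$. Writing $\lambda$ for the component of $\theta$ in $\Lambda$, we find that $\lambda_i = c_i(-\lambda)$ for every $i$, a contradiction.

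Now suppose that $(\lambda_1, \ldots, \lambda_s) \in \Delta$. The factor $\prod_i g_i(\lambda_i)$ of $\chi$ equals $1$ on $K$ and, by \eqref{phases}, it also equals $1$ at the image of every $\bn \in [N]^s \cap \cV$. We may thus assume that every $\lambda_i$ is zero. Put
\[
H = Q \bZ^2 \cap \bigl( [0, N^k/Q] \times [0, N/Q] \bigr).
\]
For $\bn \in [N]^s$, we have $\Phi(\bn) \in H$ if and only if $(\bn/N, \bn) \in \cR_Q$. For fixed $Q$, we have $\# H \sim N^{k+1}/Q^4$, and the boundary of $\cR_Q$ is null. Taking Riemann sums in residue classes therefore gives
\[
\int \chi \dd (\mu_Q \times \kappa) = \lim_N \bE_{\bh \in H} T_\bh(\bff).
\]

It remains to compare $T_\bh(\bff)$ with $T(\bff)$. By \eqref{orthogonality} and \eqref{restriction},
\[
T_\bh(\bff) - T(\bff) \ll \sup_\theta |\tilde \bff(\theta)|^\sigma \| \theta \cdot \bh \|.
\]
Let $\eta > 0$, and suppose that $|\tilde \bff(\theta)| \ge \eta$, where $\theta = (\alpha, \beta)$. Then $|\tilde f_1(c_1 \theta)| \ge \eta$, so Lemma \ref{Weyl} applies to $(a_1 \alpha, b_1 \beta + r_1 + \tau_1/N)$. It follows that $(\alpha, \beta)$ satisfies \eqref{major}, for some $q$ and $C$ depending only on $\eta$, $\chi$ and the system. If $q \mid Q$ and $\bh \in H$, then this gives $\| \theta \cdot \bh \| \le 2C/Q$. Thus, for all large $Q$,
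\[
\int \chi \dd (\mu_Q \times \kappa) - \int \chi \dd \nu \ll \eta^\sigma + C/Q.
\]
We conclude by letting $Q \to \infty$ and then $\eta \to 0$.
\end{proof}

\subsection{Dilations}

We will dilate at only finitely many places. Given $w \in \bN$, write $X = X' \times X''$ and $m = m' \times m''$, where
\[
X' = [0,1] \times \prod_{p \le w} \bZ_p \times G, \qquad X'' = \prod_{p > w} \bZ_p.
\]
Coordinatewise multiplication on $X'$ is continuous and commutative, with an identity element $1$. For $t = (y, (z_p)_{p \le w}, g) \in X'$, put
\[
|t| = y \prod_{p \le w} |z_p|_p \in [0,1].
\]
This is continuous in $t$, and positive almost everywhere. If $|t| > 0$, then multiplication by $t$ is injective and scales $m'$ by the factor $|t|$. For $\bx \in (X')^s$, we write $t \bx = (t x_1, \ldots, t x_s)$.

\begin{lem}
\label{properties}
Assume \eqref{local}, and let $w$ be sufficiently large. Then $\nu = \nu' \times \nu''$, where $\nu''$ is a probability measure on $(X'')^s$ and $\nu'$ is a measure on $(X')^s$ such that:
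\begin{enumerate}[(i)]
\item $\nu'(B) \ge |t|^s \nu' \{ \bx : t \bx \in B \}$ for all $t \in X'$ and all Borel sets $B \subseteq (X')^s$;
\item $\nu'(U) > 0$ for every open neighbourhood $U$ of $\bone$ in $(X')^s$.
\end{enumerate}
In particular, $\nu \ne 0$.
\end{lem}

\begin{proof}
Put $I_\infty = [0, 1/Q]^2$ and $I_p = Q \bZ_p^2$. Then $\mu_Q = \prod_v \mu_{Q,v}$, where $\mu_{Q,v}$ is Lebesgue measure on $[0,1]^s$ or Haar measure on $\bZ_p^s$, restricted to $\Phi^{-1}(I_v)$ and divided by $\vol(I_v)$. We may therefore write
\[
\mu_Q \times \kappa = \nu'_Q \times \nu''_Q,
\]
with $\nu''_Q$ a probability measure on $(X'')^s$. By Lemma \ref{factorisation}, the measures $\nu'_Q$ converge to the projection $\nu'$ of $\nu$ onto $(X')^s$. Once we have proved (ii), we will know that $\nu \ne 0$. Then $\nu''_Q$ converges to the normalised projection $\nu''$ of $\nu$ onto $(X'')^s$, and $\nu = \nu' \times \nu''$.

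For (i), we may assume that $|t| > 0$. As $\fF$ and $\fL$ are homogeneous, dilation by an element of $[0,1]$ or $\bZ_p$ maps $\Phi^{-1}(I_v)$ into itself. Moreover, $\kappa$ is invariant under multiplication by $(g, \ldots, g)$. A change of variables now gives
\[
\int \phi \dd \nu'_Q \ge |t|^s \int \phi(t \bx) \dd \nu'_Q(\bx)
\]
for continuous $\phi \ge 0$, and we let $Q \to \infty$.

For (ii), we shrink $U$ to a closed neighbourhood $U_\infty \times \prod_{p \le w} U_p \times U_G$ of $\bone$. Then $\nu'(U) \ge \limsup_Q \nu'_Q(U)$, and
\[
\nu'_Q(U) = \kappa(U_G) \cdot \mu_{Q,\infty}(U_\infty) \prod_{p \le w} \mu_{Q,p}(U_p) \cdot \prod_{p > w} \mu_{Q,p}(\bZ_p^s).
\]
Here $\kappa(U_G) > 0$, since $U_G \cap K$ is a neighbourhood of the identity in $K$. We claim that the other factors are bounded away from zero as $Q \to \infty$.

Let $v = \infty$ or $v \le w$. By \eqref{local}, the interior of $U_v$ in $\bQ_v^s$ contains a non-singular point of $\cV$; for $v = \infty$, we take such a point near $\bone$ and dilate it slightly towards the origin. By the inverse function theorem over $\bQ_v$, the map formed by $\Phi$ and a suitable $s-2$ of the variables is an analytic isomorphism from some open subset of $U_v$ onto a product $D \times D'$. Here $D \subseteq \bQ_v^2$ is a neighbourhood of $\bzero$, and $D' \subseteq \bQ_v^{s-2}$ is open and non-empty. This map has bounded Jacobian, and $I_v \subseteq D$ for large $Q$. Thus $\mu_{Q,v}(U_v) \gg \vol(D')$, uniformly for large $Q$.

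Finally, let $R$ be the largest divisor of $Q$ composed of primes exceeding $w$. By orthogonality,
\begin{align*}
\prod_{p > w} \mu_{Q,p}(\bZ_p^s)
&= R^{2-s} \# \{ \bn \in [R]^s : \Phi(\bn) \equiv \bzero \bmod R \} \\
&= \sum_{q \mid R} \ \sum_{\substack{a, b \in [q] \\ \gcd(q,a,b) = 1}} \ \prod_{i \le s} \bE_{n \in [q]} \, e \Bigl( \frac{a a_i n^k + b b_i n}{q} \Bigr).
\end{align*}
Hua's estimate \cite[Theorem 7.1]{Vau1997} bounds the inner average by $O((q/d)^{\eps - 1/k})$, where $d = \gcd(q, a a_i, b b_i)$, and this $d$ divides $a_i b_i$. The whole expression is therefore
\[
1 + O \Bigl( \sum_{q > w} q^{2 - s/k + s\eps} \Bigr).
\]
As $s > 3k$, it exceeds $1/2$ when $w$ is sufficiently large, uniformly in $Q$.
\end{proof}

\section{Proof of the main theorem}
\label{S:Proof}

\subsection{The compact problem}

\begin{prop}[Steinhaus-type theorem]
\label{Steinhaus}
Assume \eqref{local}. If $E \subseteq X$ is Borel and $m(E) > 0$, then $\nu(E^s) > 0$.
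\end{prop}

\begin{proof}
We first dispose of the large primes. Since $\nu \ne 0$, Lemma \ref{marginals} furnishes $\eta > 0$ such that, for Borel sets $B \subseteq X$ and $i \le s$,
\begin{equation}
\label{eta}
m(B) \le \eta \quad \Longrightarrow \quad \nu \{ \bx : x_i \in B \} \le \frac{\nu(X^s)}{2s}.
\end{equation}
Note that $\eta$ does not depend on $w$. Define
\[
E_{x'} = \{ x'' \in X'' : (x', x'') \in E \}, \qquad
E' = \{ x' \in X' : m''(E_{x'}) \ge 1 - \eta \}.
\]
Averaging over $X''$ is a contraction on $L^1(m)$, and it fixes any given basic function once $w$ is large. The function $(x', x'') \mapsto m''(E_{x'})$ thus tends to $1_E$ in $L^1(m)$ as $w \to \infty$. If $E'$ is null, then these two functions are at distance at least $\eta m(E)$. We can therefore fix $w$ so large that $m'(E') > 0$ and Lemma \ref{properties} applies.

Let $x'_1, \ldots, x'_s \in E'$. Applying \eqref{eta} to the sets $X' \times (X'' \setminus E_{x'_i})$, and using the union bound, we obtain $\nu''(E_{x'_1} \times \cdots \times E_{x'_s}) \ge 1/2$. By Fubini's theorem,
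\[
\nu(E^s) \ge \tfrac12 \nu'((E')^s).
\]

Next, we average over dilations. Integrating Lemma \ref{properties}(i) over $t \in X'$ gives
\[
\nu'((E')^s) \ge \int J \dd \nu', \qquad \text{where} \quad
J(\bx) = \int_{X'} |t|^s \prod_{i \le s} 1_{E'}(t x_i) \dd m'(t).
\]
We have $J \ge 0$, and $J(\bone) = \int_{E'} |t|^s \dd m'(t) > 0$. By Lemma \ref{properties}(ii), it now suffices to show that $J$ is continuous at $\bone$.

For this, observe that any $f \in L^1(m')$ satisfies
\[
\int_{X'} |f(tx) - f(t)| \dd m'(t) \to 0 \qquad \text{as } x \to 1.
\]
For continuous $f$, this follows from the compactness of $X'$. It extends to all $f$ by density, since the operator $f \mapsto f(\,\cdot\, x)$ has norm at most $|x|^{-1}$ on $L^1(m')$, and $|x| \to 1$. Consequently,
\[
|J(\bx) - J(\bone)| \le \sum_{i \le s} \int_{X'} |1_{E'}(t x_i) - 1_{E'}(t)| \dd m'(t) \to 0
\]
as $\bx \to \bone$.
\end{proof}

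\subsection{Returning to the integers}

\begin{proof}[Proof of Theorem \ref{GeneralThm}]
Suppose that \eqref{conclusion} fails for some $\delta > 0$. Then there is a sequence of pairs $(N, \cA)$, with $\cA \subseteq [N]$ and $\# \cA \ge \delta N$, along which $T(1_\cA) \to 0$. The diagonal solutions give $T(1_\cA) \ge N^{k+1-s}$, so $N \to \infty$. Passing to a subsequence, we may write our sets as $\cA_N$, with $N$ in an infinite set $\cN$.

Carry out the construction of \S \ref{S:Limit} with this $\cN$. Lemma \ref{correspondence} delivers $F: X \to [0,1]$ such that
\[
\int F \dd m \ge \delta, \qquad \int \prod_{i \le s} F(x_i) \dd \nu(\bx) = 0.
\]
The set $E = \{ F > 0 \}$ has $m(E) \ge \delta$ and $\nu(E^s) = 0$, contrary to Proposition \ref{Steinhaus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We verify \eqref{local}. The $2 \times 2$ minors of the Jacobian matrix of $\Phi$ are
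\[
M_{ij}(\bx) = k (a_i b_j x_i^{k-1} - a_j b_i x_j^{k-1}).
\]
In Case (A), the point $\bone$ is itself non-singular. In Case (B), let $\bu \in \cV'(\bQ_v)$ be non-singular. On the diagonal, the Jacobian matrix of $\cV'$ has rank $1 < k$, so $u_i \ne u_j$ for some $i$ and $j$. By \eqref{zerosum} and the binomial theorem, $\bone + t \bu \in \cV$ for every $t \in \bQ_v$. Moreover,
\begin{equation}
\label{minors}
M_{ij}(\bone + t \bu) = k(k-1) a_i a_j (u_i - u_j + o(1)) t \qquad (t \to 0),
\end{equation}
so $\bone + t \bu$ is non-singular for all small $t \ne 0$.
\end{proof}

\subsection{The admissible coefficients}

\begin{proof}[Proof of Corollary \ref{classification}]
If $\ba$ and $\bb$ are not proportional, then $\bone$ is non-singular and Theorem \ref{GeneralThm} applies. Otherwise, we may assume that $\ba = \bb$. If all but one of the $a_i$ have the same sign, then the strict convexity of $x^k$ on $(0, \infty)$ forces every solution in $[N]^s$ to be diagonal. There are only $N$ of these, so \eqref{conclusion} fails.

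In the remaining case, each sign occurs at least twice. For the quadratic form $\fQ(\bx) = \sum_i a_i x_i^2$, the vector $\bone$ is isotropic, with orthogonal complement $\Pi = \{ \fL = 0 \}$. The form induced on $\Pi / \langle \bone \rangle$ is non-degenerate, and its signature is that of $\fQ$ with one sign of each kind removed. It is thus indefinite, in $s - 2 \ge 5$ variables, so it has a non-trivial rational zero by Meyer's theorem \cite[Chapter IV]{Ser1973}. This gives a non-diagonal $\bu \in \Pi$ with $\fQ(\bu) = 0$, at which the differential of $\fQ|_\Pi$ is non-zero.

For $\bx \in \Pi$, the expression $t^{-2} \fF(\bone + t \bx)$ is a polynomial in $(t, \bx)$ that equals $\binom k2 \fQ(\bx)$ at $t = 0$. By the implicit function theorem over $\bQ_v$, it has a zero $\bu(t) \in \Pi(\bQ_v)$ for each small $t$, with $\bu(t) \to \bu$ as $t \to 0$. The points $\bone + t \bu(t)$ lie on $\cV$, and are non-singular for small $t \ne 0$, as in \eqref{minors}. Hence \eqref{local} holds, and Theorem \ref{GeneralThm} applies.
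\end{proof}

\end{document}
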